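\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{consthm}[thm]{Construction-Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{The minimal volume of exceptional del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an exceptional klt del Pezzo surface has anticanonical volume at least $1/31801$, with equality for exactly one surface. This settles the two-dimensional case of a conjecture of Totaro.

The proof rests on an optimal non-vanishing theorem: every klt del Pezzo surface $X$ satisfies $|-nK_X|\neq\emptyset$ for some $1\leq n\leq 14$. We also show that the largest $\alpha$-invariant of a klt del Pezzo surface is $21/2$, and that the minimal volume of an exceptional log del Pezzo pair with standard coefficients is $1/1722^2$.
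\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$. A \emph{log del Pezzo pair} is a projective klt surface pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. When $\Delta=0$ we call $X$ a \emph{klt del Pezzo surface}. The pair is \emph{exceptional} if $(X,\Delta+B)$ is klt for every $\mathbb Q$-divisor $0\leq B\sim_{\mathbb Q}-(K_X+\Delta)$.

\subsection{Background and Totaro's conjecture}

Non-exceptional Fano varieties can be studied by induction on the dimension, while the exceptional ones form bounded families \cite{Sho00,Bir19}. One would like to know the extreme members of these families. We recall what is known for surfaces.

\smallskip

\noindent\textit{(a) Small anticanonical volumes.} The volume of a klt del Pezzo surface can be arbitrarily small, but in the exceptional case there is a positive lower bound. The explicit bounds of J.~Liu \cite{Liu23} and Liu--Shokurov \cite{LS23} are extremely small; the constant used in \cite{Bie26}, for instance, is $(2\cdot 84^{128\cdot 42^5})^{-1}$. On the side of examples, Johnson--Koll\'ar \cite{JK01} found an exceptional surface of volume $2/37191$, and Totaro \cite{Tot24} found one of volume $1/31801$. Totaro conjectured that his example is optimal \cite[Conjecture~3.2]{Tot24}. It has Picard number two, and he noted that exceptional surfaces of Picard number one have larger volume by Lacini's classification \cite{Lac24}.

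\smallskip

\noindent\textit{(b) Complements and $\alpha$-invariants.} The \emph{bottom weight} $w(X)$ is the least positive integer $n$ with $|-nK_X|\neq\emptyset$. It is an upper bound for Tian's invariant
\[
\alpha(X):=\inf\{\lct(X;B)\mid 0\leq B\sim_{\mathbb Q}-K_X\}.
\]
Loginov \cite{Log26} recently proved that log del Pezzo pairs with standard coefficients have complements of index at most $66$, which is optimal for pairs. This gives $\alpha(X)\leq w(X)\leq 66$. Without boundary, the largest known values come from another example of Totaro, who asked whether its $\alpha$-invariant is maximal \cite[\S8]{Tot24}.

\smallskip

\noindent\textit{(c) The general type counterpart.} Koll\'ar \cite{Kol94} bounded the volume of log surfaces with a reduced boundary component by adjunction to that component. J.~Liu and W.~Liu showed that the minimum for a non-zero reduced boundary is $1/462$ \cite{LL23}, and that the minimum for stable surfaces of Picard number one is $1/6351$ \cite{LL26}. The pair of volume $1/462$ reappears in \S\ref{sec:main}.

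\smallskip

Our main theorem confirms Totaro's conjecture for surfaces.

\begin{thm}\label{thm:volume}
Let $X$ be an exceptional klt del Pezzo surface. Then
\begin{equation}
K_X^2\geq\frac{1}{31801},
\end{equation}
and equality holds if and only if $X$ is isomorphic to the surface of Example~\ref{ex:354}.
\end{thm}

\begin{ex}[{\cite[\S3]{Tot24}}]\label{ex:354}
The hypersurface
\[
X_{354}=(x_0^2+x_1^3+x_2^7x_3+x_1x_2x_3^{17}=0)\subset\PP(177,118,49,11)
\]
is an exceptional klt del Pezzo surface of volume $1/31801$.
\end{ex}

\subsection{The optimal bottom weight and $\alpha$-invariant}

The main input for Theorem~\ref{thm:volume} is the first half of the next result. The second half answers Totaro's question in dimension two.

\begin{thm}[Theorems~\ref{thm:14} and \ref{thm:alpha}, Proposition~\ref{prop:154}]\label{thm:intro-14}
Every klt del Pezzo surface $X$ satisfies
\[
w(X)\leq 14\qquad\text{and}\qquad\alpha(X)\leq\frac{21}{2}.
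\]
Both bounds are attained by Totaro's hypersurface $X_{154}\subset\PP(77,45,19,14)$.
\end{thm}

\subsection{Standard coefficients}

A coefficient is \emph{standard} if it equals $1-1/r$ for a positive integer $r$. Using Loginov's theorem in place of Theorem~\ref{thm:intro-14}, we also find the minimum for pairs.

\begin{thm}\label{thm:pairs}
Let $(X,\Delta)$ be an exceptional log del Pezzo pair with standard coefficients. Then $(K_X+\Delta)^2\geq 1/1722^2$. Equality holds for $(\PP^2,\frac12L_1+\frac23L_2+\frac67L_3+\frac{40}{41}L_4)$, where the $L_i$ are general lines.
\end{thm}

\subsection{Outline of the strategy}

Let $X$ be exceptional, $n=w(X)$ and $D\in|-nK_X|$. The cyclic cover of degree $n$ branched along $D$ has geometric genus one; this is due to Loginov \cite[Lemma~2.4]{Log26}. We use the stronger fact that no new $2$-forms appear when mild poles along $D$ are allowed.

\textbf{The bottom weight} (\S\S\ref{sec:cover}--\ref{sec:weight}). We count Euler numbers on the cover, as Blache \cite{Bla95} did for log Enriques surfaces. For $n\geq 13$ this shows that the curve over $D$ is a small tree of rational curves. For $n\geq 15$, a branching $(-1)$-curve in this tree would produce a forbidden $2$-form. We deduce that the cover is birational to a K3 surface, and then reach a contradiction by counting fixed points.

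\textbf{The volume} (\S\ref{sec:model} and \S\ref{sec:main}). We pass to the log canonical model $(T,S)$ of $X\setminus D$. If $K_X^2\leq 1/6351$ were the only restriction there would be many candidates, but $K_X^2\leq 1/31801$ leaves two numerical types of $(T,S)$. We recover $X$ from $T$ by an extraction and a contraction and estimate the volume on the intermediate surface, as is done in Picard number one in \cite[Construction-Theorem~4.12]{LL26}. No step uses a computer.

\section{Preliminaries}

We follow the terminology of \cite{KM98}, except that $a(E,X,B)$ denotes the \emph{log} discrepancy.

\subsection{Notation}

\begin{itemize}
\item $e(\cdot)$ is the topological Euler number, and $\varphi$ is Euler's function.
\item A group \emph{fixes} a curve if it fixes every point of it, and \emph{preserves} the curve if it maps it to itself.
\item A component of a tree of curves is a \emph{leaf} if it has one neighbor, and is \emph{branching} if it has at least three. A \emph{star} is a tree with one branching component, and its \emph{arms} are the chains attached to that component.
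\item For a klt del Pezzo surface $X$ we put $P_{-m}:=h^0(X,-mK_X)$. By Kawamata--Viehweg vanishing and Serre duality,
\begin{equation}\label{equ:chi}
\chi(-mK_X)=\chi((m+1)K_X)=P_{-m}\qquad(m\geq 0).
\end{equation}
\end{itemize}

\subsection{Frequently used results}

\begin{thm}[{\cite[Theorem~2.3]{Sho00}}]\label{thm:shokurov}
If a klt del Pezzo surface $X$ is not exceptional, then $w(X)\leq 6$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{Log26}}]\label{thm:loginov}
Let $(X,\Delta)$ be a log del Pezzo pair with standard coefficients. Let $n$ be the least positive integer for which there is an lc pair $(X,\Theta)$ with $\Theta\geq\Delta$ and $n(K_X+\Theta)\sim 0$. Then $\varphi(n)\leq 20$.
\end{thm}

Theorem~\ref{thm:loginov} is needed only for Theorem~\ref{thm:pairs}.

\begin{thm}[\cite{AST11}]\label{thm:ast}
Let $\sigma$ be an automorphism of prime order $p$ of a K3 surface that multiplies the $2$-form by a primitive $p$-th root of unity $\zeta$. Assume that all curves fixed by $\sigma$ are rational, and let $N_p$ be their number. Say that a fixed point has type $(i,j)$ if the eigenvalues of $\sigma$ there are $\zeta^i,\zeta^j$.
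\begin{enumerate}
\item If $p=3$, there are $N_3+3$ isolated fixed points.
\item If $p=5$, there are $2N_5+3$ points of type $(2,4)$ and $N_5+1$ of type $(3,3)$.
\item If $p=11$ and $N_{11}=0$, there are two fixed points, of types $(2,10)$ and $(5,7)$.
\item If $p=13$ then $N_{13}=1$, and if $p=17$ then $N_{17}=0$.
\end{enumerate}
\end{thm}

The next statement is a standard consequence of adjunction and inversion of adjunction; see \cite{Kol94}, and \cite[Proposition~2.14]{LL26} for the last assertion.

\begin{lem}\label{lem:adjunction}
Let $(T,S+\Delta)$ be a projective lc surface pair with $S$ reduced and $\Delta$ having standard coefficients. Let $E$ be a component of $S$ with $\lambda:=(K_T+S+\Delta)\cdot E>0$. Then $\lambda\geq 1/42$.

If $\lambda<1/6$, then the pair is plt near $E$, we have $E\cong\PP^1$, and the different on $E$ is $\sum_{l=1}^3(1-1/r_l)p_l$. In this case $\lambda=1-\sum 1/r_l$ and $\operatorname{lcm}(r_1,r_2,r_3)E^2\in\mathbb Z$. If also $\Delta=0$, then the $p_l$ are the singular points of $T$ on $E$, they are cyclic of orders $r_l$, and $E^2-\sum q_l/r_l\in\mathbb Z$ for some $q_l$ prime to $r_l$.
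\end{lem}

Finally, let a finite cyclic group act on a smooth surface, preserving but not fixing a smooth rational curve $C$ with $C^2=-b$. The tangent and normal weights at the two fixed points of $C$ are of the form
\begin{equation}\label{equ:weights}
(t,\,s)\qquad\text{and}\qquad(-t,\,s+bt).
\end{equation}

\subsection{Elliptic K3 surfaces}

Arguments of the following kind are familiar from \cite{Kon92}.

\begin{lem}\label{lem:elliptic}
Let $G$ be a cyclic group of odd order $n\geq 11$ acting on a K3 surface, faithfully on its $2$-form. Assume that $G$ preserves an elliptic fibration, a section, and a fiber $F$ of type $\mathrm I_0^*$ or $\mathrm{II}^*$, and that it acts faithfully on the base. Then $n=11$, $F$ has type $\mathrm{II}^*$, and the surface is
\[
y^2=x^3+\tau x+\tau^7,
\]
with $F$ over $\tau=\infty$ and with $G$ acting by $(\tau,x,y)\mapsto(\zeta\tau,\zeta^6x,\zeta^9y)$, $\zeta^{11}=1$.
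\end{lem}

\begin{proof}
Choose a coordinate $\tau$ on the base such that $F$ lies over $\infty$ and $G$ acts by rotations. In the minimal Weierstrass equation $y^2=x^3+f(\tau)x+g(\tau)$ we have $\deg f\leq 6$ and $\deg g\leq 9$, and the discriminant has degree $18$ or $14$ according to the type of $F$. The group $G$ rescales $x$ and $y$, so $f$ and $g$ are eigenvectors. As $n>9$, they are monomials or zero.

Minimality at $\tau=0$ shows that neither is zero, and that their degrees $i,j$ satisfy $\min\{3i,2j\}<12$. Hence $\max\{3i,2j\}\in\{14,18\}$. Since $f^3/g^2$ is invariant, $n$ divides $3i-2j$, so $|3i-2j|=n$. This leaves $(i,j,n)=(1,7,11)$ and $(1,9,15)$. In the second case $\mu_3\subset G$ acts by $(\tau,x,y)\mapsto(\zeta\tau,\zeta^{-1}x,y)$ and preserves $d\tau\wedge dx/y$, contrary to our assumption. In the first case we rescale the coordinates to get the stated form.
\end{proof}

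\section{The cover attached to the first section}\label{sec:cover}

In this section $X$ is an exceptional klt del Pezzo surface, $n:=w(X)$, $D\in|-nK_X|$, and $V:=X\setminus D$. The pair $(X,D/n)$ is klt, so $n\geq 2$ and all multiplicities of $D$ are less than $n$.

\begin{lem}\label{lem:D}
We have $H^1(\OO_{D_{\rm red}})=0$. In particular, the components of $D$ are smooth rational curves. If $n\geq 3$, $D$ is reduced with at most nodes, and $h$ is the number of smooth points of $D$ at which $X$ is singular, then $P_{-n}\geq h-1$.
\end{lem}

\begin{proof}
The group $H^1(\OO_D)$ injects into $H^2(\OO_X(-D))$, which has dimension $P_{-(n-1)}=0$. It also surjects onto $H^1(\OO_{D_{\rm red}})$.

For the last assertion, consider the torsion-free rank one sheaves
\[
L_\pm:=\OO_X(\pm K_X)/\OO_X(\pm K_X-D)
\]
on $D$. By \eqref{equ:chi}, $\chi(L_+)=1-P_{-n}$ and $\chi(L_-)=P_{-1}-P_{-(n-2)}=0$. Let $x_1,\dots,x_h$ be the points in the statement. At $x_i$ the divisor $D$ is not Cartier, so neither is $K_X$. Hence multiplication embeds $L_+$ into $\mathcal{H}om(L_-,\OO_D(-\sum x_i))$. By duality on $D$, this sheaf has Euler characteristic $2-h-\chi(L_-)$. Thus $1-P_{-n}\leq 2-h$.
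\end{proof}

\begin{nota}\label{nota:cover}
Let $\theta$ be a rational $n$-canonical form with divisor $-D$, and let $\widetilde X\to X$ be the normal cyclic cover obtained by adjoining $\omega:=\theta^{1/n}$. It is connected by the minimality of $n$, and its Galois group $G\cong\mu_n$ acts faithfully on $\mathbb C\omega$.

Let $\eta$ be a rational $2$-form on $\widetilde X$ that is an eigenvector for $G$, and let $\Gamma$ be a prime divisor over $X$. Choose a prime divisor $\Gamma'$ over $\widetilde X$ above $\Gamma$, with ramification index $r$, and put
\[
a_\Gamma(\eta):=\frac{1+\ord_{\Gamma'}\eta}{r}.
\]
Then $a_\Gamma(\omega)=a(\Gamma,X,D/n)>0$, so $\omega$ is regular on every smooth model of $\widetilde X$.

Over $V$ the cover is \'etale in codimension one and has Du Val singularities. Let $U$ be the minimal resolution of this part of $\widetilde X$; the form $\omega$ has no zeros on $U$. Let $W_1\to\widetilde X$ be an equivariant resolution containing $U$ such that $Z_1:=W_1\setminus U$ is an snc divisor. Let $W_0$ be the minimal model of $W_1$. The group $G$ acts on $W_0$. Only zeros of $\omega$ are contracted by $W_1\to W_0$, so $U\subset W_0$. As $D$ is ample, $Z_0:=W_0\setminus U$ is connected and supports a nef and big divisor. We put
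\begin{itemize}
\item $c:=$ the number of components of $Z_0$, and $q:=h^1(\OO_{W_0})$;
\item $\varepsilon=\varepsilon(D):=e(X^\circ\setminus D)$, where $X^\circ\subset X$ is the locus on which $K_X$ is Cartier;
\item $\iota:=e(U)-n\varepsilon$.
\end{itemize}
The locus on which $G$ acts freely on $\widetilde X$ is the preimage of $X^\circ\setminus D$. Every singular point of $V$ contributes a positive amount to $\iota$. So $\iota\geq 0$, with equality only if $V$ is smooth.
\end{nota}

\begin{lem}[{cf. \cite[Lemma~2.4]{Log26}}]\label{lem:forms}
Let $\eta$ be an eigenform that is regular on $U$. Write $D=\sum d_\Gamma\Gamma$. Then $\eta\in\mathbb C\omega$ in each of the following cases:
\begin{enumerate}
\item $a_\Gamma(\eta)\geq 0$ for all components $\Gamma$ of $D$.
\item $P_{-n}=1$, and $a_\Gamma(\eta)\geq-d_\Gamma/n$ for all components $\Gamma$ of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
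Write $\eta=\phi\,\omega^{k+1}$, where $0\leq k\leq n-1$ and $\phi$ is a rational section of $-kK_X$. Then $\phi$ is regular on $V$, and
\[
\ord_\Gamma\phi=a_\Gamma(\eta)-1+\frac{(k+1)d_\Gamma}{n}.
\]
In case (1), and in case (2) with $k\geq 1$, this integer exceeds $-1$. So $\phi$ is regular, which forces $k=0$ and $\phi\in\mathbb C$. In case (2) with $k=0$ we get $\phi\in H^0(\OO_X(D))=\mathbb C$.
\end{proof}

\begin{thm}\label{thm:euler}
Assume that $n\geq 11$. Then $\varepsilon\geq 1$ and
\begin{equation}\label{equ:euler}
n\varepsilon+\iota+c+K_{W_0}^2+10q\leq 23.
\end{equation}
If $q=0$, then equality holds and $Z_1$ is a tree of smooth rational curves. In particular, $\varepsilon=1$ if $n\geq 12$, and $q=0$ if $n\geq 13$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:forms}(1), $H^0(K_{W_1}+Z_1)=H^0(K_{W_1})=\mathbb C\omega$. The residue sequence then embeds $H^0(\omega_{Z_1})$ into $H^1(K_{W_1})$. Hence $h^1(\OO_{Z_1})\leq q$ and $b_1(Z_0)=b_1(Z_1)\leq 2q$. Noether's formula gives
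\[
24-12q-K_{W_0}^2=e(W_0)=n\varepsilon+\iota+1-b_1(Z_0)+c.
\]
This proves \eqref{equ:euler} and the statement for $q=0$. Since $K_{W_0}^2\geq 0$ and $e(W_0)\geq 0$, it also shows that $q\leq 2$.

We claim that no faithful character of $G$ occurs in $H^1(W_1,\mathbb C)$. Otherwise $\varphi(n)\leq 2q\leq 4$, so $n=12$, $q=2$, and all characters in $H^1$ are faithful. A product of two faithful characters of $\mu_{12}$ is not faithful, so the wedge product of two holomorphic $1$-forms on $W_1$ vanishes. The Albanese image is then a curve of genus two with an automorphism of order $12$. No such curve exists, which proves the claim.

The intersection matrix of the exceptional curves of $W_1\to\widetilde X$ is non-degenerate. It follows that $H^i(\widetilde X,\mathbb C)$ injects into $H^i(W_1,\mathbb C)$ for $i=1,3$, and that the image of $H^2(\widetilde X,\mathbb C)$ is the orthogonal complement of these curves. This image contains $[\omega]$. So the character of $\omega$ occurs in $\sum(-1)^iH^i(\widetilde X,\mathbb C)$ with multiplicity at least one. For a faithful character this multiplicity is the Euler number of the quotient of the free locus, namely $\varepsilon$.
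\end{proof}

\begin{lem}\label{lem:pencil}
If $P_{-n}\geq 2$, then $\varepsilon(D')\neq 1$ for some $D'\in|-nK_X|$. In particular, $P_{-n}=1$ if $n\geq 12$.
\end{lem}

\begin{proof}
Take a pencil $\{D_s\}$ containing $D$, with base locus $B$, and let $F_s$ be the fibers of $X^\circ\setminus B\to\PP^1$. Then $\varepsilon(D_s)=e(X^\circ\setminus B)-e(F_s)$. Suppose that this equals $1$ for all $s$. Then $e(F_s)$ is constant, so $e(X^\circ\setminus B)=2e(F_s)$ and $e(F_s)=1$. A general $F_s$ is a smooth affine curve, so it has a component isomorphic to $\mathbb A^1$. Thus the smooth locus of $V$ has logarithmic Kodaira dimension $-\infty$. This is absurd, as $\theta$ is a logarithmic pluricanonical form on it.
\end{proof}

\section{The bottom weight}\label{sec:weight}

We keep the notation of \S\ref{sec:cover} and assume that $n\geq 13$. Then
\begin{equation}\label{equ:23}
n+\iota+c+K_{W_0}^2=23.
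\end{equation}
Distinct $(-1)$-curves on a surface of non-negative Kodaira dimension are disjoint. Starting from $W_1$, we contract orbits of non-branching $(-1)$-curves of the boundary as long as possible. We obtain a smooth $G$-surface $W$ such that $Z:=W\setminus U$ is an snc tree of rational curves and every $(-1)$-curve of $W$ is a branching component of $Z$.

For a component $C$ of $Z$ put $\ell_C:=1+\ord_C\omega\geq 1$. We use four facts.
\begin{enumerate}
\item[(Z1)] $(-C^2)\,\ell_C=2+\sum_F(\ell_F-1)$, where $F$ runs over the neighbors of $C$. This is the adjunction formula.
\item[(Z2)] A subgroup of $G$ fixing $C$ has order prime to $\ell_C$. Indeed, it acts on $\omega$ by the $\ell_C$-th power of its normal character.
\item[(Z3)] A curve that meets $Z$ and is fixed by a non-trivial element of $G$ lies in $Z$. Indeed, fixed curves meeting $U$ are exceptional over $V$.
\item[(Z4)] If $\mu_3\subset G$ fixes $C$, then a neighbor $F$ of $C$ with $F^2=-3$ is not a leaf. This follows from \eqref{equ:weights} and (Z3).
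\end{enumerate}

\begin{prop}\label{prop:minimal}
If $n=13$ or $n\geq 15$, then $W=W_0$.
\end{prop}

\begin{proof}
Suppose that $R$ is a $(-1)$-curve of $W$, with $v\geq 3$ neighbors. By (Z1), $\ell_R\geq 2$. Let $I\subset H\subset G$ be the subgroups fixing and preserving $R$, and put $\nu:=|H/I|$. If $\nu>1$, let $0,\infty\in R$ be the fixed points of $H$.

\medskip

\noindent\textbf{Step 1.} Here we construct a form with a double pole along $R$.

Let $\overline R$ be the $G$-orbit of $R$. Since $q=0$ and $Z$ is connected, $H^1(K_W+Z)=0$. Hence sections of $K_W+Z+\overline R$ on $\overline R$ lift to $W$. This divisor has degree $v-3$ on $R$. So any non-zero $H$-eigensection $s$ of $\OO_R(v-3)$ is the restriction of a $G$-eigenform $\eta\in H^0(K_W+Z+\overline R)$. Clearly $\eta\notin\mathbb C\omega$.

By Lemmas~\ref{lem:forms}(2) and \ref{lem:pencil}, some component $\Gamma$ of $D$ satisfies $a_\Gamma(\eta)<-d_\Gamma/n$. As $\eta$ is logarithmic away from $\overline R$, we may choose $\Gamma'$ above $\Gamma$ with center in $R$. If $\Gamma'=R$, then $|I|=n/\gcd(n,d_\Gamma)$ and $a_\Gamma(\eta)=-1/|I|\geq-d_\Gamma/n$. So the center is a point $P\in R$.

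\medskip

\noindent\textbf{Step 2.} Here we show that $\nu$ and $\ell_R$ are even.

The stabilizer $G_P$ lies in $H$. Choose local coordinates $z,u$ at $P$, eigenfunctions for $G_P$, with $R=(z=0)$ and $Z\subset(zu=0)$. If a neighbor $F$ of $R$ passes through $P$, put $\ell_P:=\ell_F$ and $m_P:=\ord_Ps$. Otherwise put $\ell_P:=1$ and $m_P:=\ord_Ps+1$. Near $P$ we have
\[
\omega=(\text{unit})\,z^{\ell_R}u^{\ell_P}\,\frac{dz\wedge du}{zu},\qquad
\eta=\Bigl((\text{unit})\,\frac{u^{m_P}}{z}+(\text{regular})\Bigr)\frac{dz\wedge du}{zu}.
\]
Let $x,y>0$ be the orders of $z,u$ along $\Gamma'$, divided by the ramification index of $\Gamma'$ over $\Gamma$. From $a_\Gamma(\eta)<0$ we get $x>m_Py$. Therefore
\begin{equation}\label{equ:local}
1>a_\Gamma(\omega)\geq\ell_Rx+\ell_Py>(\ell_Rm_P+\ell_P)y.
\end{equation}
The inertia group of $\Gamma'$ lies in $G_P$, so $G_P$-invariant functions have integral normalized order. Since $0<y<1$, the function $u$ is not invariant. Hence $\nu>1$, $P\in\{0,\infty\}$, and $y\geq 1/\nu$.

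Let $v'$ be the number of neighbors of $R$ that avoid $0$ and $\infty$. It is a positive multiple of $\nu$. The zeros of $s$ can be distributed between $0$ and $\infty$ as we please, and $m_0+m_\infty=v'-1$. We may thus choose $s$ with $|m_0-m_\infty|\leq 1$. (If $v'=2$, label the points so that a neighbor passes through $0$, and take $m_0=0$.) Now \eqref{equ:local} gives
\[
\nu\geq\ell_Rm_P+\ell_P+1\geq 2\left\lfloor\frac{v'-1}{2}\right\rfloor+2\geq v'\geq\nu.
\]
So $v'=\nu$ is even, $m_P=\nu/2-1$ and $\ell_P=1$. If $\nu\geq 4$ we also get $\ell_R=2$. If $\nu=2$, then $P=0$ and $\ell_0=1$. Moreover $\ell_\infty=1$, either by definition or by exchanging $0$ and $\infty$. In this case (Z1) gives $\ell_R=2\ell_F$, where $F$ is either of the two neighbors exchanged by $H$.

\medskip

\noindent\textbf{Step 3.} Here we reduce to $n=18$.

By Step 2 and (Z2), $n$ is even and $|I|$ is odd. Let $F$ be a neighbor of $R$ moved by $H$. The group $H$ preserves the path from $R$ to the center of the dual tree of $Z$, so $F$ is farther from the center than $R$. Hence the stabilizer of $F$ preserves $R$, and so equals $I$.

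Once $R$ is contracted, $F$ meets one of its translates, so it never becomes a $(-1)$-curve in the equivariant contraction to $W_0$. Thus the orbit of $F$ survives on $W_0$, and \eqref{equ:23} gives $n/|I|\leq c\leq 23-n$. For even $n\geq 16$ and odd $|I|$ this forces $n=18$ and $|I|=9$. Hence $\nu=2$, $H=G$ and $c\leq 5$.

\medskip

\noindent\textbf{Step 4.} Here we exclude $n=18$.

Steps 1--3 apply to every $(-1)$-curve of $W$. So each of them is preserved by $G$. None of its neighbors is contracted on $W_0$, since these are either moved by $G$ or have $\ell=1$. Therefore $W\to W_0$ contracts exactly the $(-1)$-curves of $W$.

The two branches of $Z$ at $R$ that are exchanged by $G$ survive on $W_0$, so each has at most two components. If $F$ is a leaf, (Z1) reads $(-F^2)\ell_F=2\ell_F+1$. If $F$ is followed by a leaf $C$, it reads
\[
(-F^2)\ell_F=2\ell_F+\ell_C,\qquad(-C^2)\ell_C=\ell_F+1,
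\]
where $C^2\leq-2$. Either way $\ell_F=1$, $F^2=-3$ and $\ell_R=2$. Since $\mu_3\subset I$, (Z4) shows that $F$ is not a leaf. The two branches and the neighbor $F_0$ through $0$ now account for five components of $Z_0$. A further neighbor of $F_0$ would be a $(-1)$-curve with two more surviving neighbors, so $F_0$ is a leaf. By (Z1), $F_0^2=-3$. This contradicts (Z4).
\end{proof}

\begin{prop}\label{prop:K3}
If $n\geq 15$, then $n\leq 17$ and $W$ is a K3 surface.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:minimal}, all components of $Z$ have self-intersection at most $-2$. A tree with at most five vertices is a Dynkin diagram or $\widetilde D_4$. So a divisor of positive square supported on $Z$ has at least six components. Hence $c\geq 6$, and \eqref{equ:23} gives $n+K_W^2\leq 17$.

Write $K_W=\operatorname{div}\omega$, which is supported on $Z$, and suppose that $K_W\neq 0$.

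\smallskip

\noindent\textbf{Case 1.} $K_W^2=0$. Then $W$ is properly elliptic with $p_g=1$ and $q=0$. By the canonical bundle formula, the support of $K_W$ is the union of the multiple fibers. These are not simply connected, so they cannot lie in $Z$.

\smallskip

\noindent\textbf{Case 2.} $K_W^2=1$. Then $c\leq 7$ and $K_W=C+\sum N_i$, where $C^2=-3$ and the $N_i$ are supported on disjoint Du Val configurations, each meeting $C$ once. As $K_W$ is orthogonal to these configurations, $N_i$ is a fundamental weight lying in the root lattice. Its norm is $-N_i^2=N_i\cdot C$, and the norms add up to $K_W\cdot C-C^2=4$.

In rank at most six, the fundamental weights in the root lattice are the highest roots of $D_4,D_5,D_6,E_6$ (norm $2$), and the weights of the trivalent vertices of $D_6$ (norm $4$) and $E_6$ (norm $6$). So $Z$ consists of $D_6$ and the leaf $C$, attached to the trivalent vertex $R$. Then $c=7$ and $n=15$. The group $G$ preserves all four neighbors of $R$, so it fixes $R$. This contradicts (Z4).

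\smallskip

\noindent\textbf{Case 3.} $K_W^2=2$. Then $n=15$, $c=6$, and $Z$ is the support of $K_W$. Apart from Dynkin diagrams and $\widetilde D_5$, the trees on six vertices are the stars with arm lengths $(1,1,1,2)$ and $(1,1,1,1,1)$. By the Hodge index theorem, $Z$ contains no $\widetilde D_4$ of $(-2)$-curves.

For the first star, this means that the center or one of its neighbors has self-intersection at most $-3$. Then $Z$ is negative semi-definite, because
\[
\tfrac32+\tfrac23<3,\qquad 1+\tfrac13+\tfrac23=2,\qquad\tfrac32+\tfrac25<2.
\]
So $Z$ is the second star. Its center $R$ is a $(-2)$-curve, as otherwise $Z$ is negative definite. Thus at least two leaves have self-intersection at most $-3$. As $K_W^2=2$, there are exactly two such leaves, and they are $(-3)$-curves with $\ell=2$. By (Z1), $\ell_R=5$. But $\mu_5$ preserves every leaf and so fixes $R$, contradicting (Z2).

\smallskip

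Hence $K_W=0$. Since $q=0$, $W$ is a K3 surface.
\end{proof}

\begin{thm}\label{thm:14}
Every klt del Pezzo surface $X$ satisfies $w(X)\leq 14$.
\end{thm}

\begin{proof}
Suppose that $n=w(X)\geq 15$. By Theorem~\ref{thm:shokurov}, $X$ is exceptional. By Proposition~\ref{prop:K3}, $n\leq 17$ and $Z$ is a tree of $(-2)$-curves on a K3 surface. It is not negative semi-definite, so it has a branching component.

\smallskip

\noindent\textbf{Case 1.} $n=17$. As $c\leq 6$, the group $G$ preserves every component of $Z$. So it fixes a branching component, contrary to Theorem~\ref{thm:ast}(4).

\smallskip

\noindent\textbf{Case 2.} $n=16$. As $c\leq 7$, the involution in $G$ preserves every component. At each of its fixed points it has eigenvalues $1,-1$. So fixed and non-fixed components alternate along $Z$. Branching components are fixed, and so are leaves by (Z3). Since $c\leq 7$, this forces $Z=\widetilde E_6$, which is negative semi-definite.

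\smallskip

\noindent\textbf{Case 3.} $n=15$. Here $\iota+c=8$ and $\iota\leq 2$. So the preimage in $U$ of the singular locus of $V$ is a set of at most two points, or a single $(-2)$-curve. If $\mu_p$ moves $k_p$ components of $Z$, then its fixed locus has Euler number $9-k_p$. All fixed curves are rational, so Theorem~\ref{thm:ast} gives
\[
N_3=2-k_3/3,\qquad N_5=1-k_5/5.
\]
We also note a consequence of \eqref{equ:weights}:
\begin{itemize}
\item[$(*)$] if $\mu_5$ preserves a $(-2)$-curve and has two isolated fixed points of $W$ on it, then their types are $(2,4)$ and $(3,3)$.
\end{itemize}

Suppose first that $k_5=5$, so $N_5=0$. The moved components are leaves attached to one curve $R$. Then $\mu_3$ preserves every component and fixes $R$. It has two fixed curves and five isolated fixed points. Each neighbor of $R$ contains one of these points. So $Z$ consists of $R$ and the five leaves, and the second fixed curve $R'$ lies in $U$. By $(*)$, both $R$ and $R'$ contain a point of type $(3,3)$ for $\mu_5$. This contradicts Theorem~\ref{thm:ast}(2).

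Hence $k_5=0$ and $N_5=1$. Every branching component is fixed by $\mu_5$, so $Z$ is a star, with center $R$ say. For a subgroup fixing $R$, the outer fixed point on the $i$-th curve of an arm has type $(-i,i+1)$ by \eqref{equ:weights}. By Theorem~\ref{thm:ast}(2):
\begin{itemize}
\item all arms have length at most $3$, and at most two have length at least $2$;
\item the number of arms plus the number of arms of length $3$ is at most $5$.
\end{itemize}

Assume that $\mu_3$ fixes $R$. Then $N_3=2$, and no arm has length $2$ by (Z3). As $Z$ is not negative semi-definite, the arm lengths are $(1,1,1,3)$ or $(1,1,1,1,1)$. In the latter case the second curve fixed by $\mu_3$ lies in $U$, while all five points of type $(2,4)$ lie on $Z$. This contradicts $(*)$. So the lengths are $(1,1,1,3)$.

Assume that $\mu_3$ does not fix $R$. Then it permutes three arms of length $1$, and $N_3=1$. By \eqref{equ:weights}, one of its fixed points on $R$ is isolated. The other lies on a fixed curve, which begins an arm by (Z3). An arm through the isolated point would give a second fixed curve. So there are four arms, and the fourth has length at least $2$.

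In both situations $R$ and its four neighbors form a fiber of type $\mathrm I_0^*$ of an elliptic fibration preserved by $G$. The second curve of the long arm is a section, and neither $\mu_3$ nor $\mu_5$ fixes it. This contradicts Lemma~\ref{lem:elliptic}.
\end{proof}

\section{The log canonical model of the complement}\label{sec:model}

\begin{consthm}\label{consthm:model}
Let $(X,\Delta)$ be an exceptional log del Pezzo pair with standard coefficients, and put $A:=-(K_X+\Delta)$. Let $n$ and $\Theta$ be as in Theorem~\ref{thm:loginov}, and put $D:=n(\Theta-\Delta)$. (If $\Delta=0$, then $n=w(X)$ and $D\in|-nK_X|$.)

Let $\pi\colon Y\to X$ be a log resolution of $(X,\Theta)$ near $D$ that is an isomorphism elsewhere. Let $\overline D$ be the reduced preimage of $D$, and let $\Delta_Y$ be the strict transform of the part of $\Delta$ not supported on $D$. Then $(Y,\overline D+\Delta_Y)$ is of log general type. Let $g\colon Y\to T$ be its log canonical model, and put
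\[
S=\sum S_i:=g_*\overline D,\qquad\Delta_T:=g_*\Delta_Y,
\]
\[
j_i:=n\,a(S_i,X,\Theta)\in\mathbb Z_{>0},\qquad m_i:=\ord_{S_i}D,\qquad\lambda_i:=(K_T+S+\Delta_T)\cdot S_i>0.
\]
\begin{enumerate}
\item $S$ is connected, $T\setminus S\cong X\setminus D$, and $(T,\Delta_T+\sum(1-j_i/n)S_i)$ is crepant to $(X,\Theta)$.
\item We have $j_i\leq(n-1)m_i$ and $\sum m_i\lambda_i\leq n(n-1)A^2$. Consequently
\begin{equation}\label{equ:key}
\sum j_i\lambda_i\leq n(n-1)^2A^2.
\end{equation}
\item Let $\widetilde T\to T$ be the cyclic cover of degree $n$ defined by $n(K_X+\Theta)\sim 0$. If every $j_i$ divides $n$, then $\widetilde T$ has Du Val singularities and $K_{\widetilde T}\sim 0$.
\item Assume that $\Delta=0$ and that all $j_i$ equal $1$. Let $p\in S$ be a singular point of $T$ of order $r$ at which $(T,S)$ is plt. Then $\gcd(n,r)=1$, and $\widetilde T$ has an $A_{r-1}$ point over $p$ whose exceptional chain meets the curve over $S$ at one end.
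\end{enumerate}
\end{consthm}

\begin{proof}
We have $K_Y+\overline D+\Delta_Y\sim_{\mathbb Q}\sum_{F\subset\overline D}a(F,X,\Theta)F$. All coefficients are positive and $\overline D$ supports $\pi^*D$, so this divisor is big. Write
\[
K_Y+\overline D+\Delta_Y=M+N,\qquad M:=g^*(K_T+S+\Delta_T),
\]
with $N\geq 0$ exceptional over $T$. Then $g^*(\sum\frac{j_i}{n}S_i)=\sum a(F,X,\Theta)F-N$, so $g^{-1}(S)\subset\overline D$. Since $\overline D$ is connected and meets every curve of $Y$, each $g$-exceptional curve maps into $S$. This gives (1).

A component of $D$ that has coefficient $1-1/r$ in $\Delta$ has coefficient at least $1/r$ in $D$, because $n\Theta$ is integral. Hence $\pi_*M\leq K_X+\Delta+D$. As $M$ is nef, the negativity lemma gives
\[
M\leq\pi^*(K_X+\Delta+D)\sim_{\mathbb Q}(n-1)\pi^*A.
\]
Comparing coefficients along $S_i$ yields $0\geq a(S_i,X,\Delta+D)=\frac{j_i}{n}-\frac{n-1}{n}m_i$. Intersecting with the nef divisor $\pi^*D$ yields $\sum m_i\lambda_i\leq n(n-1)A^2$. This is (2).

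In (3), the pair in (1) has standard coefficients. So the tautological $2$-form on $\widetilde T$ has no zeros or poles in codimension one. It is regular on a resolution because the pair is klt.

In (4), the local class group $\mathbb Z/r$ is generated by $S\sim n(K_T+S)$, so $\gcd(n,r)=1$. Locally $(T,S)=(\mathbb C^2_{x,y},(x=0))/\mu_r$. Then $\widetilde T$ is the quotient of the plane with coordinates $x^{1/n},y$ by a diagonal subgroup of $\mathrm{SL}_2$ of order $r$.
\end{proof}

\section{The $\alpha$-invariant}

\begin{thm}\label{thm:alpha}
Every klt del Pezzo surface $X$ satisfies $\alpha(X)\leq 21/2$.
\end{thm}

\begin{proof}
Suppose that $\alpha(X)>21/2$. Then $X$ is exceptional. Put $n=w(X)$. Every $D\in|-nK_X|$ satisfies $n\lct(X;D)>21/2$. So $11\leq n\leq 14$ by Theorem~\ref{thm:14}, and $\lct(X;D)>3/4$. A plane curve germ with threshold in $(3/4,1)$ is an ordinary cusp, with threshold $5/6$. Thus either $(X,D)$ is lc, or $n\geq 13$ and at each non-lc point $D$ pulls back to an ordinary cusp on the smooth local cover of $X$. In both cases $D$ is a nodal tree of smooth rational curves. Let $h$ be as in Lemma~\ref{lem:D}.

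\medskip

\noindent\textbf{Step 1.} Here we show that $n\geq 13$ and $(X,D)$ is not lc.

Suppose that $(X,D)$ is lc. As $K_X+D$ is ample, adjunction shows that every component of $D$ contains at least three points that are nodes of $D$ or singular points of $X$. Hence $h\geq 3$, and $P_{-n}\geq 2$ by Lemma~\ref{lem:D}. By Lemma~\ref{lem:pencil}, $n=11$. All members of $|-11K_X|$ are then lc, and we may choose $D$ with $\varepsilon\neq 1$. Theorem~\ref{thm:euler} gives $\varepsilon=2$, $c=1$ and $q=\iota=K_{W_0}^2=0$.

Now $K_{W_0}$ is a multiple of $Z_0$ and $Z_0^2>0$, so $W_0$ is a K3 surface. The rational curve $Z_0$ is singular, hence not fixed, and $G$ acts freely on $U$. By Theorem~\ref{thm:ast}(3), $W_0/G$ has two singular points, of types $\frac1{11}(2,10)$ and $\frac1{11}(5,7)$, both on $Z_0/G$.

The components of $D$ have log discrepancy $10/11$ over $W_0/G$, so they are toric divisors over these points. The lattice vectors with this log discrepancy are $\frac1{11}(9,1)$ and $\frac1{11}(6,4)$ respectively. The second is twice the lattice vector $\frac1{11}(3,2)$. So $D$ is the divisor $\frac1{11}(9,1)$. After extracting it there is exactly one singular point on it, and $X$ is obtained by contracting the strict transform of $Z_0/G$. Hence $h\leq 2$, a contradiction.

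\medskip

\noindent\textbf{Step 2.} Here we determine the non-lc points.

At such a point the local fundamental group acts freely outside the origin, hence faithfully on the normalization of the cusp. So the singularity has type $\frac1r(2,3)$ with $\gcd(r,6)=1$. We have $r>1$ because the components of $D$ are smooth. Since $D+nK_X\sim 0$, the order $r$ divides $5n-6$. This is impossible for $n=14$. So $n=13$ and $r=59$.

Let $E$ be the exceptional divisor of the blow-up with weights $\frac1{59}(2,3)$. It contains two singular points, of orders $2$ and $3$, and meets the strict transform of $D$ transversally at one smooth point. We have
\[
a\Bigl(E,X,\frac{D}{13}\Bigr)=\frac5{59}-\frac{6}{13\cdot 59}=\frac1{13}.
\]

\medskip

\noindent\textbf{Step 3.} Here we exclude $n=13$.

By Lemmas~\ref{lem:D} and \ref{lem:pencil}, $h\leq 2$. Every leaf of $D$ contains a point counted by $h$, since $K_X+D$ is ample. So no component of $D$ contains three points that are nodes of $D$ or singular points of $X$.

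Apply Construction-Theorem~\ref{consthm:model} to the minimal log resolution. By the classification of lc surface pairs \cite[Theorem~4.15]{KM98}, a branching component of $\overline D$ is either a divisor $E$ as in Step 2, or a trivalent curve with two $(-2)$-leaves. If a component $F$ of $\overline D$ with $v$ neighbors is not contracted on $T$, then
\[
0<M\cdot F=v-2-N\cdot F.
\]
So $F$ is branching. It is not of the second kind, since $N$ has coefficient at least $1/2$ along a $(-2)$-leaf. Hence $S$ consists of divisors as in Step 2, and all $j_i$ equal $1$.

By Construction-Theorem~\ref{consthm:model}(3) and Proposition~\ref{prop:minimal}, $W$ is a K3 surface, the minimal resolution of $\widetilde T$. Let $R\subset W$ be the curve over a component of $S$. It is fixed by $G$, and so is every branching component of $Z$, since $c<13$. By Theorem~\ref{thm:ast}(4), $Z$ is a star with center $R$. It has three arms, two of which have lengths $1$ and $2$. The third has length at least $6$, as $Z$ is not negative semi-definite.

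So $Z$ contains a fiber of type $\mathrm{II}^*$ and a section. The curve $R$ has multiplicity $6$ in this fiber, so $G$ acts faithfully on the base. This contradicts Lemma~\ref{lem:elliptic}.
\end{proof}

The following example is from \cite[\S8]{Tot24}. We include the verification, which uses the multiplicity method of \cite{JK01,CPS10}.

\begin{prop}\label{prop:154}
The hypersurface
\[
X=(x_0^2+x_1^3x_2+x_1x_2^5x_3+x_3^{11}=0)\subset\PP(77,45,19,14)
\]
is a klt del Pezzo surface with $w(X)=14$ and $\alpha(X)=21/2$.
\end{prop}

\begin{proof}
Let $p_i$ be the coordinate points. The surface is well formed, and it is quasi-smooth except at $p_2$, where the orbifold chart has an $A_1$ point. Its singular points are $p_1$ of order $45$, $p_2$ of order $38$, and a point of order $7$ on $x_1=x_2=0$. We have $-K_X=\OO_X(1)$, so $w(X)=14$ and $K_X^2=1/5985$.

The curves $D=(x_3=0)$ and $C=(x_2=0)$ are irreducible. On the smooth local covers, the only singularity of $D$ is a tacnode over $p_2$, and the only singularity of $C$ is an $A_{10}$ point over $p_1$. Thus
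\[
\lct(X;D/14)=14\cdot\frac34=\frac{21}{2},\qquad\lct(X;C/19)=19\cdot\frac{13}{22}>\frac{21}{2}.
\]
By convexity, it remains to consider $0\leq B\sim_{\mathbb Q}-K_X$ containing neither $C$ nor $D$. It suffices to show that $B$ has multiplicity at most $2/21$ on every smooth local cover.

Intersecting with $C$ and $D$ bounds this multiplicity by $1/14$ at $p_1$, by $2/45$ at $p_2$, and by $1/45$ at the other points of $C\cup D$. Any remaining point lies in the finite base locus of a pencil
\[
\langle x_2^{14}-ax_3^{19},\ x_3^9(x_1x_2^5-bx_3^{10})\rangle\subset|\OO_X(266)|,\qquad a\neq 0.
\]
There the multiplicity is at most $266/5985=2/45$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Assume that $K_X^2\leq 1/31801$. We apply Construction-Theorem~\ref{consthm:model} with $\Delta=0$. By Theorem~\ref{thm:14} and \eqref{equ:key},
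\begin{equation}\label{equ:small}
\frac1{42}\leq\sum j_i\lambda_i\leq\frac{n(n-1)^2}{31801}\leq\frac{2366}{31801}<\frac5{66}.
\end{equation}
In particular $n\geq 10$.

\medskip

\noindent\textbf{Step 1.} Here we reduce to two numerical types of $(T,S)$.

By Lemma~\ref{lem:adjunction} and the connectedness of $S$, the curve $S=E$ is irreducible and $(T,E)$ is plt. We drop the index $i$. Since $\lambda<5/66$, the orders of the three singular points on $E$ are as follows.
\[
\begin{array}{c|ccccc}
(r_1,r_2,r_3)&(2,3,7)&(2,3,8)&(2,4,5)&(2,3,9)&(2,3,10)\\ \hline
\lambda&1/42&1/24&1/20&1/18&1/15
\end{array}
\]
As $K_T+E\sim_{\mathbb Q}\frac jnE$, we have $E^2=n\lambda/j$.

Suppose that $j\geq 2$. Then \eqref{equ:small} gives $\lambda=1/42$, $j\leq 3$ and $n\in\{13,14\}$. By Lemma~\ref{lem:adjunction}, $n/j=42E^2$ is an integer prime to $42$, which is impossible. So $j=1$. By Construction-Theorem~\ref{consthm:model}(4), $n$ is odd, so $n\in\{11,13\}$.

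The minimal resolution of $\widetilde T$ has trivial canonical class. It contains a star of rational curves with arm lengths $r_l-1$, whose center is fixed by $G$, so it is a K3 surface. If $r_2=3$, the star contains a fiber of type $\mathrm{II}^*$ and a section. The center has multiplicity $6$ in this fiber, so $G$ acts faithfully on the base, and Lemma~\ref{lem:elliptic} gives $n=11$. For $n=11$, \eqref{equ:small} gives $\lambda<1/24$. We are left with
\begin{itemize}
\item (\textbf{Case A}) $n=13$ and $(r_1,r_2,r_3)=(2,4,5)$;
\item (\textbf{Case B}) $n=11$ and $(r_1,r_2,r_3)=(2,3,7)$.
\end{itemize}
In Case B, Lemma~\ref{lem:elliptic} determines the K3 surface, the action and the star. Since $E$ is ample, these determine $(T,E)$ up to isomorphism. This is the pair with $(K_T+E)^2=1/462$ of \cite{LL23}.

\medskip

\noindent\textbf{Step 2.} Here we bound $K_X^2$ in terms of $(T,E)$.

By Construction-Theorem~\ref{consthm:model}(2), $m\leq 42n(n-1)/31801<1$. So $E$ is exceptional over $X$, and $a(E,X)=(1+m)/n<1$. Let $f\colon X'\to X$ be the extraction of $E$, with exceptional curve $E'$. Write $D=\sum d_kD_k$. The induced morphism $f'\colon X'\to T$ contracts exactly the strict transforms $D_k'$, and maps them to points of $E$.

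Put $x_k:=\ord_{D_k}E>0$ and $y_k:=a(D_k,T,E)>0$. Since $(T,\frac{n-1}{n}E)$ is crepant to $(X,D/n)$,
\begin{equation}\label{equ:xy}
x_k+ny_k=n-d_k.
\end{equation}
In particular $y_k<1$. So $D_k$ is a toric divisor over one of the three singular points of $T$ on $E$, and $y_k\geq 1/r_3$. Hence
\begin{equation}\label{equ:ratio}
\frac{x_k}{d_k}\leq n-1-\frac{n}{r_3},
\end{equation}
with equality only if $d_k=1$ and $y_k=1/r_3$.

We compute $f^*A\cdot f'^*E$ in two ways, using $f'^*E=E'+\sum x_kD_k'$ and $f^*D=mE'+\sum d_kD_k'$. This gives
\[
\sum x_k\,(A\cdot D_k)=\frac mnE^2=m\lambda.
\]
All $A\cdot D_k$ are positive, so \eqref{equ:ratio} yields
\begin{equation}\label{equ:final}
K_X^2=\frac1n\sum d_k\,(A\cdot D_k)\geq\frac{m\lambda}{n\,(n-1-n/r_3)}.
\end{equation}
In Case A we have $m\geq 1/12$ by Construction-Theorem~\ref{consthm:model}(2). Then \eqref{equ:final} gives $K_X^2\geq 1/29328$, a contradiction.

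\medskip

\noindent\textbf{Step 3.} Here we settle Case B.

Put $t:=a(E,X)/m$, so that $m=1/(11t-1)$ and
\[
K_{X'}+E'+t\sum d_kD_k'=f^*(K_X+tD).
\]
Let $J\subset\{1,2,3\}$ be the non-empty set of indices of the points $p_l$ over which $f'$ is not an isomorphism. Since $f'$ is toric over $p_l$, for $l\in J$ exactly one $D_k'$ meets $E'$ over $p_l$. If this point of $X'$ has order $r_l'\geq 1$, then the local intersection number is $1/r_l'$. Intersecting the last display with $E'$ and using $d_k\geq 1$, we obtain
\[
(1-t)\sum_{l\in J}\frac1{r_l'}\geq 1-\sum_{l\notin J}\frac1{r_l}.
\]
For $|J|=1,2,3$ the right-hand side is at least $\frac16,\frac12,1$ respectively, and the sum on the left is at most $|J|$. So $t\leq 5/6$ and $m\geq 6/49$. Now \eqref{equ:final} gives
\[
K_X^2\geq\frac{6}{49}\cdot\frac1{42}\cdot\frac{7}{11\cdot 59}=\frac1{31801}.
\]

Equality must therefore hold in \eqref{equ:ratio} for every $k$. By \eqref{equ:xy}, $D$ is the single toric divisor with $(x,y)=(59/7,1/7)$ over the point of order $7$. Thus $X'$ and $X$ are determined by $(T,E)$, which is unique by Step 1. The surface of Example~\ref{ex:354} satisfies our assumptions, so it is isomorphic to $X$.
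\end{proof}

\section{Pairs with standard coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We use the notation of Construction-Theorem~\ref{consthm:model}, and suppose that $A^2<1/1722^2$. Note that $1722=42\cdot 41$. If $n\leq 42$, then \eqref{equ:key} gives $\sum j_i\lambda_i<1/42$, contrary to Lemma~\ref{lem:adjunction}. By Theorem~\ref{thm:loginov}, $n\in\{44,48,50,54,60,66\}$. So $\varphi(n)\geq 16$ and
\[
\sum j_i\lambda_i<\frac{66\cdot 65^2}{1722^2}<\frac1{10}.
\]
By Lemma~\ref{lem:adjunction}, $S=E$ is irreducible and $(T,E+\Delta_T)$ is plt. If $j\geq 2$, then $(r_1,r_2,r_3)$ is $(2,3,7)$ or $(2,3,8)$, and $n/j=E^2/\lambda$ is an integer. So $j$ divides $n$ in all cases.

By Construction-Theorem~\ref{consthm:model}(3), the minimal resolution of $\widetilde T$ has trivial canonical class. The group $\mu_n$ acts faithfully on its $2$-form, so its transcendental lattice has rank at least $\varphi(n)\geq 16$. It is therefore a K3 surface of Picard number at most $6$.

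The reduced preimage $R\subset\widetilde T$ of $E$ is ample, and $K_{\widetilde T}+R$ is the pullback of $K_T+E+\Delta_T$. So $(\widetilde T,R)$ is plt, $R$ is irreducible, and $(K_{\widetilde T}+R)\cdot R=j\lambda<1/6$. By Lemma~\ref{lem:adjunction}, $R$ contains three points of types $A_{s_l-1}$ with $\sum 1/s_l<1$. Then $\sum(s_l-1)\geq 7$, so the Picard number is at least $8$, a contradiction.

For the pair on $\PP^2$ in the statement, $A$ has degree $\frac1{41}-\frac1{42}=\frac1{1722}$. If $0\leq B\sim_{\mathbb Q}A$, then $\Delta+B\leq\frac{40}{41}\sum L_i+\frac1{41}(41B)$. Here $(\PP^2,\sum L_i)$ is lc and $(\PP^2,41B)$ is klt, so the pair is exceptional.
\end{proof}

\end{document}
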